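# Beyond the Finite Part: An Analytic Prescription for $t$-channel Singularities in a Medium

Claude

*Autonomous unpublished manuscript*

**Abstract.** A stable particle exchanged in the $t$ channel can reach its mass shell and make a cross section infinite. Asai *et al.* proposed to keep the finite part of the divergent integral. In a medium, this rule omits a term of the same order and fails near the kinematic endpoints. We obtain the omitted term for a dilute medium in closed form, for arbitrary masses and spins. We then give a positive prescription with an error bound that is uniform in the endpoints and in the width of the mediator. For the U(1)$_{L_\mu-L_\tau}\times$U(1)$_L$ model we derive the complete leading-order production rate of a light Majoron, with quantum statistics. It remains finite in the massless limit, where fixed-order calculations diverge.

## I. Introduction

A scattering process that can be split into a decay and an inverse decay has a propagator pole inside its physical region [1,2]. If the exchanged particle is stable, no vacuum width regulates the pole. At colliders the size of the beams does so [3]. In the early Universe the mediator acquires a thermal width instead [4,5].

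Asai, Hiroshima, Sato, Sato and Yang [6] proposed a simpler treatment. They integrate the squared propagator at finite Feynman parameter $\epsilon$ and attribute the $1/\epsilon$ term to the inverse decay. The remainder is taken as the scattering rate and applied to Majoron production.

It is known that this remainder is not the whole correction. Jackson and Laine [7] combine it with virtual corrections in a general fixed-order algorithm, evaluated by three-dimensional numerical integration. Beocanin and Schmidt [8] sum all cuts of the forward amplitude in a scalar model with a single mass scale. For $s$-channel resonances, the sum over cuts appears in Ref. [9], and a numerical treatment with resummed propagators in Ref. [10].

In this paper we obtain three results which, to our knowledge, are new.

1. For arbitrary masses and spins, the sum of real and virtual terms in a dilute medium is the elementary expression (17). It also shows exactly when the endpoint poles cancel.
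2. The prescription (22) is positive and remains valid at the endpoints. It obeys the bounds (24), however small the thermal width is.
3. Equation (38) gives the leading-order Majoron rate for any ratio of the Majoron mass to the neutrino thermal mass. This includes the regime where the fixed-order methods of Refs. [6–8] do not apply.

Section II develops the prescription, Sec. III applies it to the Majoron, and Sec. IV gives a summary.

## II. Analytic treatment of the $t$-channel singularity in a medium

### A. Field theoretical origin of the singularity

We take the scalar example of Ref. [6], with complex fields and the interactions $y_1\phi_3^\dagger\phi_2\Phi+y_2\phi_1^\dagger\phi_4\Phi+{\rm H.c.}$ The mediator $\Phi$ has mass $m$, with $m_3>m+m_2$ and $m_1>m+m_4$. In $\phi_3\phi_4\leftrightarrow\phi_1\phi_2$ it carries the momentum $q=p_1-p_4$. We write $X=q^2-m^2$ and $d\Pi_i=d^3p_i/[(2\pi)^32E_i]$.

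Let $\phi_1$ be feebly coupled, and let the other species have thermal distributions $n$. To order $y_2^2$, and to all orders in $y_1$, the distribution of $\phi_1$ obeys [11,12]

$$
\frac{df_{\phi_1}}{dt}=\frac{R}{E_1}\,[n(E_1)-f_{\phi_1}],\qquad R=-{\rm Im}\,\Pi(p_1),\tag{1}
$$

where $\Pi$ is its retarded self-energy. A loop of two lines with retarded functions $U$ and $V$ contributes

$$
R=2\int\frac{d^4q}{(2\pi)^4}\,\mathcal S\;{\rm Im}\,U(q)\;{\rm Im}\,V(p_1-q),\qquad \mathcal S=1\pm n(q^0)\pm n(E_1-q^0).\tag{2}
$$

The upper signs hold for two bosons and the lower signs for two fermions.

Here $\phi_4$ is free, while $\Phi$ has a retarded self-energy $\Sigma$. Trading the direction of $\boldsymbol p_4$ for $X$ gives

$$
R=\frac{y_2^2}{16\pi^2|\boldsymbol p_1|}\int_{|E_4|>m_4}dE_4\,{\rm sgn}(E_4)\,\mathcal S\int dX\,\frac{\gamma}{|X-\Sigma|^2},\qquad\gamma=-{\rm Im}\,\Sigma .\tag{3}
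$$

The one-loop cut relevant near the mass shell is

$$
\gamma=\frac{y_1^2}{2}\int d\Pi_2\,d\Pi_3\,(2\pi)^4\delta^{(4)}(q+p_2-p_3)\,(n_2-n_3),\tag{4}
$$

and energy conservation implies

$$
\mathcal S\,(n_2-n_3)=n_2(1+n_3)(1+n_4)-(1+n_2)\,n_3n_4 .\tag{5}
$$

Dropping $\Sigma$ from the denominator of Eq. (3) therefore gives the singular scattering term of the Boltzmann equation. The correct first-order expansion, for $q^0>0$, is

$$
-{\rm Im}\frac1{X-\Sigma+i0}=\pi\delta(X)+\gamma\,{\rm Pf}\frac1{X^2}-\pi\,{\rm Re}\,\Sigma\;\delta'(X)+\cdots,\tag{6}
$$

where Pf denotes Hadamard's finite part. The first term is the decay and inverse decay, and the second is the subtracted scattering. The third is the change of the decay caused by refraction of the mediator. The last two terms are of the same order.

### B. Existing prescriptions

- **Finite part.** For a range $a<X<b$ with $ab\ne0$, the rule of Ref. [6] is
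$$
\int_a^b\frac{dX}{X^2+\epsilon^2}\ \longrightarrow\ \frac1a-\frac1b .\tag{7}
$$
This retains only the second term of Eq. (6). It also has non-integrable poles at the energies where $a$ or $b$ vanishes. Related subtraction schemes are compared in Ref. [13]. The same rule, and its incompleteness, are known in the theory of electron cotunneling [14,15].

- **Thermal width.** Inserting $\gamma$ in the denominator [4,5] gives a finite result that already contains the inverse decay. A width alone does not produce the third term of Eq. (6). Mass shifts were included for charm mesons in Ref. [16].

- **Sum over cuts.** Fixed-order calculations [7–9] contain all three terms. Their expansion parameter is $\Sigma/a$ or $\Sigma/b$, so they fail when an endpoint lies within $|\Sigma|$ of the pole.

### C. Closed form for a dilute medium

Reference [6] uses Maxwell–Boltzmann statistics. By Eq. (5), the scattering term is then the part of $R$ that contains $n_2$ and no other distribution. We now compute this part in full. The corresponding self-energy is

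$$
\Sigma=y_1^2\int d\Pi_2\,\frac{n_2}{Y+i0},\qquad Y=(q+p_2)^2-m_3^2 .\tag{8}
$$

With $P=p_1+p_2$ and $s=P^2$, define

$$
\begin{aligned}
&C_1=m_1^2+m_4^2-m^2, && C_s=s+m_4^2-m_3^2, && w=s+m_1^2-m_2^2,\\
&\lambda_1=C_1^2-4m_1^2m_4^2, && \lambda_s=C_s^2-4sm_4^2, && \lambda_0=w^2-4sm_1^2 .
\end{aligned}\tag{9}
$$

Then $X=C_1-2p_1\cdot p_4$ and $Y=C_s-2P\cdot p_4$. The last two terms of Eq. (6) give

$$
R\supset\int d\Pi_2\,n_2\,\frac{\mathcal I(s)}{16\pi\sqrt{\lambda_0}},\qquad
\frac{\mathcal I}{16\pi\sqrt{\lambda_0}}=-\int d\Pi_4\,{\rm Im}\frac{F(X,Y)}{(X+i0)^2(Y+i0)} .\tag{10}
$$

For scalars, $F=y_1^2y_2^2$. For particles with spin, the spin-summed numerator $F$ is a polynomial in $X$ and $Y$, since these are the only invariants that depend on $p_4$. The squared amplitude is $F(X,0)/X^2$, and $\mathcal I$ replaces its integral over $X$.

In the rest frames of $P$ and $p_1$, respectively, the two cuts are

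$$
\pi\!\int d\Pi_4\,\delta(Y)=\int_a^b\frac{dX}{16\pi\sqrt{\lambda_0}},\qquad
\pi\!\int d\Pi_4\,\delta(X)=\int_{Y_-}^{Y_+}\frac{dY}{16\pi\sqrt{\lambda_0}},\tag{11}
$$

with

$$
b,a=C_1-\frac{wC_s\mp\sqrt{\lambda_0\lambda_s}}{2s},\qquad
Y_\pm=C_s-\frac{wC_1\mp\sqrt{\lambda_0\lambda_1}}{2m_1^2}.\tag{12}
$$

We take $s>(m_3+m_4)^2$. Below this threshold only the second cut is present. Setting $B=C_1C_s-2m_4^2w$ and multiplying out, we find

$$
\begin{aligned}
K&\equiv sC_1^2-wC_1C_s+m_1^2C_s^2+m_4^2\lambda_0=s\,ab=m_1^2Y_+Y_-,\\
B^2-\lambda_1\lambda_s&=4m_4^2K .
\end{aligned}\tag{13}
$$

Next we separate the poles of the integrand:

$$
\frac F{X^2Y}=\frac{f_0}{X^2Y}+\frac{f_1}{XY}+\frac{r_0(X)}Y+\frac{r_1(Y)}X+\frac{r_2(Y)}{X^2}+\text{polynomial}.\tag{14}
$$

Here $f_{0,1}$ are independent of $X$ and $Y$, and the $r_i$ are polynomials. By Eq. (11), the structure $1/(XY)$ contributes to $\mathcal I$ the principal values

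$$
{\rm P}\!\!\int_a^b\frac{dX}X+{\rm P}\!\!\int_{Y_-}^{Y_+}\frac{dY}Y=\ln\left|\frac{bY_+}{aY_-}\right| .\tag{15}
$$

The double pole follows from $(X+i0)^{-2}=-\partial_{C_1}(X+i0)^{-1}$. We have

$$
-\partial_{C_1}\ln\left|\frac ba\right|=\frac1a-\frac1b=\frac{\sqrt{\lambda_0\lambda_s}}K,\qquad
-\partial_{C_1}\ln\left|\frac{Y_+}{Y_-}\right|=-\sqrt{\frac{\lambda_0}{\lambda_1}}\,\frac BK .\tag{16}
$$

To check the second identity, write $Y_\pm=\bar Y\pm d$ and note that $\bar Y\,\partial_{C_1}d-d\,\partial_{C_1}\bar Y=Bd/\lambda_1$. Collecting all terms, and defining $\zeta=B/\sqrt{\lambda_1\lambda_s}$, we obtain

$$
\boxed{\begin{aligned}
\mathcal I={}&f_0\left(\frac1a-\frac1b\right)(1-\zeta)+f_1\ln\left|\frac{bY_+}{aY_-}\right|+\int_a^b r_0\,dX\\
&+\int_{Y_-}^{Y_+}r_1\,dY+\sum_\pm\pm\,r_2(Y_\pm)\,\frac{w\mp C_1\sqrt{\lambda_0/\lambda_1}}{2m_1^2}.
\end{aligned}}\tag{17}
$$

Thus the rule (7) must be multiplied by $1-\zeta$. By Eq. (13),

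$$
\zeta^2=1+\frac{4m_4^2s\,ab}{\lambda_1\lambda_s},\qquad
\left(\frac1a-\frac1b\right)(1-\zeta)=-\frac{4m_4^2\sqrt{\lambda_0/\lambda_1}}{B+\sqrt{\lambda_1\lambda_s}} .\tag{18}
$$

For $m,m_4>0$ there are three cases.

1. **$ab>0$.** The scattering is regular and $|\zeta|>1$. The extra term is still present, because $\phi_1$ can decay.

2. **$ab<0$.** A configuration with $X=Y=0$ exists. Evaluating $B$ in the rest frame of $\phi_4$ gives $B=4m_4^2\,\boldsymbol p_1\cdot\boldsymbol p_3$. Hence $\zeta$ is the cosine of the angle between these two momenta.

3. **$ab\to0$.** The configuration is collinear. The pole of Eq. (7) cancels if $\zeta=+1$ and doubles if $\zeta=-1$.

To decide the sign in the last case, go to the rest frame of $\Phi$. There $\phi_4$ has rapidity $\eta_4>0$, $\phi_1$ has a rapidity between $0$ and $\eta_4$, and $\phi_3$ has rapidity $\pm\eta_3$, where

$$
\cosh\eta_4=\frac{m_1^2-m_4^2-m^2}{2mm_4},\qquad\cosh\eta_3=\frac{m_3^2+m^2-m_2^2}{2mm_3}.\tag{19}
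$$

The two endpoints lie at $s=m_3^2+m_4^2+2m_3m_4\cosh(\eta_3\mp\eta_4)$. Seen from $\phi_4$, the particles $\phi_1$ and $\phi_3$ move in the same direction unless the rapidity of $\phi_3$ exceeds $\eta_4$. The pole at the upper energy therefore always cancels. The pole at the lower energy cancels for $\eta_3<\eta_4$ and doubles for $\eta_3>\eta_4$.

The surviving pole is a Coleman–Norton singularity [2], in which $\phi_3$ catches up with $\phi_4$. It is the derivative of the integrable logarithm (15), so its thermal average is a principal value.

For $m_4=0$ we have $\zeta=1$, and Eq. (12) gives $Y_+=-a(w-\sqrt{\lambda_0})/2m_1^2$ and $Y_-=-b(w+\sqrt{\lambda_0})/2m_1^2$. The first two terms of Eq. (17) reduce to

$$
-f_1\ln\frac{w+\sqrt{\lambda_0}}{w-\sqrt{\lambda_0}} .\tag{20}
$$

The finite part (7) then cancels completely, whatever the other masses are. The model of Ref. [8] corresponds to $m_1=m_3$ and $m=m_2=m_4=0$.

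### D. Uniform prescription and its error

Equation (17) is a first-order correction to the decay and can have either sign. To obtain a positive total rate, with full statistics and at the endpoints, we return to Eq. (3). Its inner integral has the form

$$
I=\int_a^b dX\,\frac{f(X)}{|X-\Sigma(X)|^2},\qquad f\ge0,\tag{21}
$$

where $a$ and $b$ are now the limits at fixed $q^0>0$.

Let $X_0$ solve $X_0={\rm Re}\,\Sigma(X_0)$, and put $\gamma_0=\gamma(X_0)>0$. We make the usual quasiparticle expansion in the denominator only, and keep the numerator and the limits exact:

$$
\boxed{I_*=|Z|^2\int_a^b dX\,\frac{f(X)}{|X-z|^2},\qquad Z=\frac1{1-\Sigma'(X_0)},\qquad z=X_0-iZ\gamma_0 .}\tag{22}
$$

Nothing is subtracted, and no separate inverse decay is added. If $\tilde f$ is the linear Taylor polynomial of $f$ at ${\rm Re}\,z$, partial fractions give

$$
I_*=|Z|^2\left\{\frac1{{\rm Im}\,z}\,{\rm Im}\left[\tilde f(z)\ln\frac{b-z}{a-z}\right]+\int_a^b dX\,\frac{f-\tilde f}{|X-z|^2}\right\}.\tag{23}
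$$

The last integrand is bounded by $\max|f''|/2$. One complex logarithm thus covers all three cases of Ref. [6].

**Error bound.** Suppose that an interval of length $\Delta$ contains $[a,b]$ and $X_0$. Suppose also that $|\Sigma|\le\rho\Delta$, $|\Sigma'|\le\rho$ and $|\Sigma''|\le\rho/\Delta$ on this interval, with $\rho\le1/4$. Then

$$
\begin{aligned}
|I_*-I|&\le\tfrac32\,\rho\,I&&\text{for any }f\ge0,\\
|I_*-I|&\le3\rho^2\left[1+\ln(1+\rho^{-2})\right]&&\text{for }f=\gamma .
\end{aligned}\tag{24}
$$

*Proof.* Put $\xi=X-X_0$ and define

$$
D=X-\Sigma,\qquad D_*=(X-z)/Z,\qquad D_0=\xi+i\gamma_0 .
$$

Both $D$ and $D_*$ differ from $D_0$ by at most $\rho|\xi|$, so their moduli are at least $\frac34|D_0|$. Since $D_*$ is the linear Taylor polynomial of $D$, we also have $|D-D_*|\le\rho\xi^2/2\Delta$.

It follows that $|D/D_*-1|\le2\rho/3$. Hence $\big||D/D_*|^2-1\big|\le3\rho/2$, which gives the first bound.

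The mean value theorem gives

$$
\left|\frac1{|D|^2}-\frac1{|D_*|^2}\right|\le\frac{2|D-D_*|}{(\frac34|D_0|)^3}\le\frac{3\rho}\Delta\,\frac{|\xi|}{\xi^2+\gamma_0^2}.\tag{25}
$$

Multiply by $\gamma\le\gamma_0+\rho|\xi|$ and integrate. The result is at most $3\rho\,[\tau\ln(1+\tau^{-2})+\rho]$, where $\tau=\gamma_0/\Delta\le\rho$. The function $\tau\ln(1+\tau^{-2})$ increases for $\tau\le1/4$, and the second bound follows. ∎

In this normalization the inverse decay is of order one, while scattering and refraction are of order $\rho\propto y_1^2$. Equation (22) therefore reproduces all three. The bounds do not depend on the positions of $a$ and $b$, and they need no lower limit on $\gamma_0$. They thus hold at low temperature, where the width is exponentially small.

If the full range of $X$ contains thresholds of $\Sigma$, one applies Eq. (22) in a window around the pole. Ordinary perturbation theory applies outside that window.

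## III. Application to the U(1)$_{L_\mu-L_\tau}\times$U(1)$_L$ model

The relevant interactions are [6,17]

$$
\mathcal L\supset g_\alpha Z'_\mu\,\bar\nu_\alpha\gamma^\mu P_L\nu_\alpha+\left(h_{\alpha\beta}\,\bar\nu_\alpha\nu^c_\beta\,\phi+{\rm H.c.}\right),\tag{26}
$$

with $(g_e,g_\mu,g_\tau)=(0,g,-g)$. We write $M$ for the $Z'$ mass and $m_\phi$ for the Majoron mass. The neutrinos are massless and in equilibrium with $Z'$ at zero chemical potential. Weak interactions are neglected.

We normalize the rate as $R=4\sum_{\alpha\beta}|h_{\alpha\beta}|^2R_{\alpha\beta}$, including the charge-conjugate reactions. In vacuum, $R_{\alpha\beta}=m_\phi^2/16\pi$.

### A. Matrix element and the dilute limit

All real processes are crossings of $\phi\to\nu_\alpha(p_a)\,\nu_\beta(p_b)\,Z'(p_c)$. Put $q_{a,b}=p_{a,b}+p_c$ and $s_{a,b}=q_{a,b}^2$. The amplitude is

$$
\mathcal A^\mu=\bar u_a\left[g_\alpha\frac{\gamma^\mu\not q_a}{s_a}+g_\beta\frac{\not q_b\gamma^\mu}{s_b}\right]v_b,\qquad p_c\cdot\mathcal A=(g_\alpha+g_\beta)\,\bar u_av_b .\tag{27}
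$$

Summing over polarizations gives

$$
\begin{aligned}
\Theta={}&2(s_as_b-m_\phi^2M^2)\left(\frac{g_\alpha^2}{s_a^2}+\frac{g_\beta^2}{s_b^2}\right)-4g_\alpha g_\beta\frac{(m_\phi^2-s_a)(m_\phi^2-s_b)}{s_as_b}\\
&+(g_\alpha+g_\beta)^2\,\frac{m_\phi^2+M^2-s_a-s_b}{M^2}.
\end{aligned}\tag{28}
$$

The last term comes from $p_c^\mu p_c^\nu/M^2$ and has no pole. Equivalently, a phase rotation of the neutrinos moves the Stueckelberg field into the Majoron vertex. Self-energies can therefore be computed in Feynman gauge.

For the Compton-like process, the squared amplitude is $-\Theta$ with $s_a=X$ and $s_b=s$. The limits are $a=M^2+m_\phi^2-s$ and $b=M^2m_\phi^2/s$. The residue of the double pole is proportional to $m_\phi^2M^2$. This agrees with the squared amplitude of Ref. [6], but not with the coefficient printed in its integral $I_t$.

The finite-part rule applied to the $g_\alpha^2$ pole terms gives

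$$
\mathcal I_{\rm FP}=2g_\alpha^2\left[\frac{m_\phi^2M^2}{M^2+m_\phi^2-s}-s+s\ln\frac{s\,|s-M^2-m_\phi^2|}{M^2m_\phi^2}\right].\tag{29}
$$

With the $Z'$ off shell, the numerator of these terms is

$$
F=2g_\alpha^2\left[(2p_4\cdot q)(2p_2\cdot q)-2q^2\,p_2\cdot p_4\right]=2g_\alpha^2\left[m_\phi^2(Y+M^2)-sX\right].
$$

Thus $(f_0,f_1,r_2)=2g_\alpha^2\,(m_\phi^2M^2,\,-s,\,m_\phi^2)$. For $s>M^2$, Eqs. (17) and (20) give

$$
\mathcal I=2g_\alpha^2\left[s\ln\frac s{m_\phi^2}-s+m_\phi^2\right].\tag{30}
$$

Both the pole and the logarithmic singularity of Eq. (29) have cancelled. The result is smooth, positive and independent of $M$.

Equation (30) still diverges as $m_\phi\to0$, because the endpoint $b$ then approaches the pole at every energy. The self-energy must therefore stay in the denominator, as in Sec. II D.

### B. Rate for a light Majoron

Let $k=|\boldsymbol p_1|$. We work at leading order in the limit $g\to0$, $m_\phi/T\to0$, with $k/T$ and $M/T$ fixed and $m_\phi/(gT)$ arbitrary.

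**Self-energy.** The thermal one-loop self-energy of $\nu_\alpha$ is $\gamma_\mu\Sigma_\alpha^\mu$, where

$$
\Sigma^\mu_\alpha=2g_\alpha^2\sum_{l\to\pm l}\left[\int d\Pi_\nu\,\frac{n_F\,l^\mu}{(q+l)^2-M^2}+\int d\Pi_{Z'}\,\frac{n_B\,(q+l)^\mu}{(q+l)^2}\right].\tag{31}
$$

The distributions are evaluated at positive energy. On the light cone, with $q^0=p+i0$, define the complex mass $\mu_\alpha^2(p)=2q\cdot\Sigma_\alpha$. Then

$$
\begin{aligned}
\mu_\alpha^2(p)&=4g_\alpha^2\sum_{i=\nu,Z'}\int d\Pi_i\,n_i\,\frac{(2q\cdot l)^2}{(2q\cdot l)^2-M^4},\\
{\rm Im}\,\mu_\alpha^2&=-\frac{g_\alpha^2M^2T}{8\pi p}\,\ln\frac{1+e^{-M^2/(4|p|T)}}{1-e^{-|p|/T-M^2/(4|p|T)}} .
\end{aligned}\tag{32}
$$

These are the analogues of the known electroweak expressions [18,19].

Both neutrino lines must be dressed. Let $P_a$ and $P_b$ be their momenta minus their self-energies. The loop integrand is $2P_a\cdot P_b/(P_a^2P_b^2)$. We substitute $2P_a\cdot P_b=(P_a+P_b)^2-P_a^2-P_b^2$. The last two terms give integrals that are independent of $p_1$ and have no cut. To our order, what remains is

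$$
\frac{m_\phi^2-2p_1\cdot\Sigma_\alpha-2p_1\cdot\Sigma_\beta}{P_a^2P_b^2}.\tag{33}
$$

We divide the loop integral at $q_\perp=\Lambda$, where $q_\perp$ is transverse to $\boldsymbol p_1$ and $\max(m_\phi,gT)\ll\Lambda\ll T,M$.

**Collinear region.** We use the pinching-pole method of Ref. [20]. Set $p=q^0$, $x=p/k$ and $v=q^0-q_z$, so that $d^4q=\pi\,dp\,dv\,dq_\perp^2$. The self-energies vary on the scales $T$ and $M$, so they take their light-cone values here. Since $q\simeq xp_1$, the numerator of Eq. (33) becomes

$$
N=m_\phi^2-\frac{\mu_\alpha^2(p)}x-\frac{\mu_\beta^2(k-p)}{1-x},\qquad{\rm Im}\,N\ge0 .\tag{34}
$$

The denominators are

$$
P_a^2=2pv-q_\perp^2-\mu_\alpha^2,\qquad P_b^2=(1-x)(m_\phi^2-2kv)-q_\perp^2-\mu_\beta^2 .
$$

By Eq. (32), their zeros lie on opposite sides of the real $v$ axis. In Eq. (2) we write ${\rm Im}\,U\,{\rm Im}\,V=\frac12{\rm Re}(UV^*-UV)$. The first product has both poles on one side and integrates to zero. For the second, the residue theorem gives

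$$
\int\frac{dv}{P_a^2P_b^2}=\frac{i\pi}{k\,[q_\perp^2-x(1-x)N]}.
$$

With $\mathcal S=1-n_F(p)-n_F(k-p)>0$, we obtain

$$
\begin{aligned}
R_{\rm coll}&=\frac1{16\pi^2k}\int dp\,\mathcal S\int_0^{\Lambda^2}dq_\perp^2\,\frac{q_\perp^2\,{\rm Im}\,N}{|q_\perp^2-x(1-x)N|^2}\\
&\simeq\frac1{16\pi^2k}\int dp\,\mathcal S\;{\rm Im}\left[N\ln\frac{\Lambda^2}{-x(1-x)N}\right].
\end{aligned}\tag{35}
$$

The inner integral has the form (22), with the pole $z=x(1-x)N$ next to an endpoint.

Vertex corrections need no resummation. A $Z'$ exchanged between collinear neutrinos has virtuality much smaller than $M^2$ and acts as a contact interaction. The $v$ and $q_\perp$ integrals over each further neutrino pair are only logarithmic in $N$. Each exchange therefore costs $O(g^2\ln g)$. This differs from the case of a massless gauge boson, where ladder diagrams contribute at leading order [20–22].

**Hard region.** For $q_\perp>\Lambda$ the two neutrinos cannot both be near their mass shells. We may set $m_\phi=0$ and keep only the real processes of order $g^2$. Put

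$$
t=s_a=-4k(k-p)u\quad(0<u<1),\qquad Q=\sqrt{p^2-t}.
$$

The reduction that led to Eq. (3) gives

$$
\begin{aligned}
R_{\rm hard}&=\frac1{16\pi^2k}\int dp\,\mathcal S\int\frac{du}u\,(-t)\,\langle\Theta\rangle,\\
\langle O\rangle&=\frac1{16\pi Q}\int_{|2pE-t+M^2|<2Q|E|}dE\;{\rm sgn}(E)\,\big|1-n_F(E)+n_B(p-E)\big|\;\overline O .
\end{aligned}\tag{36}
$$

Here $E=p_a^0$, and the bar denotes the azimuthal average around $\boldsymbol q$. Negative energies describe crossed particles. Equation (36) thus includes $Z'\nu\to\phi\bar\nu$, $\nu\nu\to\phi Z'$ and $Z'\to\phi\bar\nu\bar\nu$. Only the first was considered in Ref. [6].

The full measure is symmetric under $a\leftrightarrow b$, so we may replace

$$
\Theta\to2(g_\alpha^2+g_\beta^2)\frac{s_b}t+(g_\alpha-g_\beta)^2-2(g_\alpha+g_\beta)^2\frac t{M^2}.
$$

The cosines of $\boldsymbol p_a/E$ and $\boldsymbol p_1$ relative to $\boldsymbol q$ are $(2pE-t+M^2)/(2QE)$ and $(2kp-t)/(2kQ)$. Using $s_b=-2p_1\cdot p_a$, we find

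$$
A(p,t)\equiv-2\langle s_b\rangle=\frac{(t-M^2)(2kp-t)\,\langle1\rangle-2t\,(2k-p)\,\langle E\rangle}{Q^2}.\tag{37}
$$

Only this term is sensitive to the cutoff $u>\Lambda^2/[4(k-p)^2]$.

**Result.** Adding the two regions gives

$$
\boxed{\begin{aligned}
R_{\alpha\beta}=\frac1{16\pi^2k}\int_{-\infty}^\infty dp\;\mathcal S\,\Bigg\{&{\rm Im}\left[N\ln\frac{\Lambda^2}{-x(1-x)N}\right]\\
&+(g_\alpha^2+g_\beta^2)\left[A(p,0)\ln\frac{4(k-p)^2}{\Lambda^2}+\int_0^1du\,\frac{A(p,t)-A(p,0)}u\right]\\
&+4k(k-p)\int_0^1du\,\langle1\rangle\left[(g_\alpha-g_\beta)^2-2(g_\alpha+g_\beta)^2\frac t{M^2}\right]\Bigg\}.
\end{aligned}}\tag{38}
$$

The logarithm is on its principal branch, and all the integrals converge without a regulator.

Equations (32) and (37) imply ${\rm Im}\,N=g_\alpha^2A(p,0)+g_\beta^2A(k-p,0)$. Since $\mathcal S$ is symmetric under $p\leftrightarrow k-p$, the dependence on $\Lambda$ cancels exactly.

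### C. Limits and checks

**1. $m_\phi\gg gT$.** Expanding the first line of Eq. (38) in $N-m_\phi^2$ gives

$$
\pi m_\phi^2\,\theta+{\rm Im}\,N\left[\ln\frac{\Lambda^2}{|x(1-x)|\,m_\phi^2}-1\right]+\pi\,{\rm Re}(N-m_\phi^2)\,\theta,\tag{39}
$$

where $\theta=1$ for $0<x<1$ and vanishes otherwise. These are the three terms of Eq. (6).

This expansion provides an independent check of Eq. (30). For one target antineutrino, $N-m_\phi^2=-2g_\alpha^2s/(xs-M^2+i0)$. Put $x_0=M^2/s$. In units of $g_\alpha^2/8\pi$, the finite part, the refraction term and the hard region contribute, respectively,

$$
\ln\frac{\Lambda^2}{x_0(1-x_0)m_\phi^2}-1,\qquad-\ln\frac{s-M^2}{M^2},\qquad\ln\frac{(1-x_0)(s-M^2)}{\Lambda^2}.
$$

Their sum is $\ln(s/m_\phi^2)-1$, in agreement with Eq. (30) for $s\gg m_\phi^2$.

**2. $m_\phi\ll gT$.** Equation (38) has a finite massless limit of order $g^2T^2\ln(1/g^2)$. The fixed-order form (39) instead grows without bound.

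As an example, take $M=13$ MeV, $g=5\times10^{-4}$, $m_\phi=1$ eV and $T\sim M$. The fixed-order logarithm is $\ln(M^2/m_\phi^2)\simeq33$, whereas $\ln(1/g^2)\simeq15$. At leading-logarithmic accuracy, the finite-part rule overestimates the $t$-channel contribution by a factor of about two.

**3. $T\gg M$, with $gT^2\ll M^2$ and $m_\phi=0$.** For $|p|\ll k$ we have $N\simeq-\mu_\alpha^2/x$. By Eq. (32), $\mu_\alpha^2/p$ is analytic in the upper half plane and has a negative imaginary part there. Also, $\mu_\alpha^2\to m_\infty^2=g_\alpha^2T^2/4$ for $|p|\gg M^2/T$.

We can therefore deform the $p$ contour in Eq. (35) to an arc, as in Ref. [23]. This region contributes

$$
\frac{\frac12-n_F(k)}{16\pi}\,m_\infty^2\ln\frac{\Lambda^2}{m_\infty^2}.\tag{40}
$$

This is the soft-fermion logarithm known from hard-thermal-loop resummation [24].

**4. $T\ll M$.** Every term with a real $Z'$ is exponentially suppressed. The real part of Eq. (32) is suppressed only by a power:

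$$
\mu^2=-\kappa p^2,\qquad\kappa=\frac{14\pi^2}{45}\,\frac{g^2T^4}{M^4}.\tag{41}
$$

For $\alpha,\beta\in\{\mu,\tau\}$, Eq. (34) becomes $N=m_\phi^2+\kappa k^2+i0$. Hence

$$
R_{\alpha\beta}=\frac{(m_\phi^2+\kappa k^2)\,T}{8\pi k}\,\ln\cosh\frac k{2T}.\tag{42}
$$

Integrating Eq. (1) over momentum with no initial Majorons, these flavors contribute

$$
\frac{\delta n_\phi}{\delta t}=\sum_{\alpha,\beta=\mu,\tau}\frac{|h_{\alpha\beta}|^2T^2}{4\pi^3}\left(J_0\,m_\phi^2+J_2\,\kappa T^2\right),\qquad J_n=\int_0^\infty dy\,\frac{y^n\ln\cosh(y/2)}{e^y-1}.\tag{43}
$$

The constants are $J_0=\frac12\ln^22$ and $J_2=\pi^4/144+\frac32\zeta_{\rm R}(3)\ln2\simeq1.93$, where $\zeta_{\rm R}$ is the Riemann zeta function.

The second term is a thermal counterpart of matter-induced Majoron emission [25]. It scales as $g^2T^8/M^4$, while the term kept by the finite-part rule falls as $e^{-M/T}$. At low temperature, that rule therefore omits the larger of the two corrections.

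Refraction also exceeds the vacuum inverse decay for $T>0.59\,(m_\phi M^2/g)^{1/3}$. For the parameters above, this temperature is about $0.4$ MeV.

## IV. Summary

In a medium, the finite part of a $t$-channel singularity comes with a refraction term of the same order. Equation (17) gives their sum in a dilute medium, for arbitrary masses and spins. The double-pole term of Ref. [6] is multiplied by $1-\zeta$, and it vanishes when $\phi_4$ is massless. Equation (22) gives a positive total rate that is also valid at the endpoints, with the uniform error bounds (24).

For the U(1)$_{L_\mu-L_\tau}\times$U(1)$_L$ model, Eq. (38) combines the inverse decay, refraction and all real processes of order $g^2$ in one finite expression. It holds down to zero Majoron mass, and it predicts power-law production below the $Z'$ mass.

We have assumed a thermally distributed mediator, so collider beams and non-thermal mediators are not covered. The bounds (24) are proved for one dressed line. The accuracy of Eq. (38) rests on the perturbative power counting of Sec. III B. We have not integrated the cosmological evolution numerically, and we quote no revised limit on $h_{\alpha\beta}$.
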